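# Coprimeness in every codimension for the discrete KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanki, Mada, Mase and Tokihiro proved that two iterates of the discrete KdV equation at distance at least 2 are coprime. We show that this is the first case of a general independence theorem. Away from an explicit list of hypersurfaces, a condition of codimension $a$ on one half of the lattice and a condition of codimension $b$ on the opposite half meet in codimension $a+b$, provided the halves are at distance at least $a+b$. This distance is optimal for all $a,b$. In codimension one we determine all common factors of arbitrary rational functions of the iterates in the two halves, for initial data on any staircase. The results hold for the non-autonomous equation and in every characteristic.

## 1. Introduction

### Setting

Let $K$ be a field. Choose $p_m,q_n\in K$ for $m,n\in\mathbb Z$ such that all $z_{m,n}=p_m-q_n$ are nonzero. We study

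$$x_{m+1,n+1}-x_{m,n}=\frac{z_{m+1,n}}{x_{m+1,n}}-\frac{z_{m,n+1}}{x_{m,n+1}}. \tag{1}$$

This is a form of the non-autonomous discrete KdV equation (cf. [11]). The autonomous equation of [2] is the case $z_{m,n}=\delta/(1+\delta)$, with dependent variable $w=1/x$. The form of (1) is preserved by half-turns of the lattice, and by the transposition that exchanges $m$ with $n$ and $p$ with $q$.

Put $x^*_{m,n}=-z_{m,n}/x_{m,n}$. Then (1) reads

$$s_{m,n}:=x_{m,n}+x^*_{m,n+1}=x^*_{m+1,n}+x_{m+1,n+1}. \tag{2}$$

Any finite set of iterates in a quadrant lies in a rectangle. We therefore work on $0\le m\le M$, $0\le n\le h$, with $M,h\geq1$ arbitrary. We call $m$ the column and $n$ the row, and write $s_m=(s_{m,0},\dots,s_{m,h-1})$.

The initial values $x_{m,0}$ and $x_{0,n}$ are independent variables, and $\Lambda$ is their Laurent polynomial ring over $K$. A *prime* is an irreducible non-unit of $\Lambda$, taken up to units. A prime $P$ *occurs in* a nonzero rational function $f$ if $\operatorname{ord}_P f\ne0$. It occurs in a field if it occurs in some element of that field. Two functions are *coprime* if no prime occurs in both.

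Let $F_{\le m}$ and $F_{\ge m}$ be the fields generated over $K$ by the iterates in columns $\le m$ and $\ge m$, respectively.

### Previous results

Extending [1], the main theorem of [2] states that, in the autonomous case with $\delta\ne0,-1,-1/2$, the iterates $x_{m,n}$ and $x_{m',n'}$ are coprime if $|m-m'|\ge2$ or $|n-n'|\ge2$. Later work includes the following.

- Pairwise coprimeness of iterates was proved for non-integrable and higher-dimensional analogues [3, 4].
- Mase proved that the Laurent property, irreducibility and coprimeness, taken together, do not depend on the domain [5]. He also gave a rigorous theory of singularity patterns and exact degrees for quad equations, in which one initial value varies and the others are generic [6].
- Dzhamay, Stokes and Willox lifted the $(1,s)$-periodic reductions of the autonomous equation to pseudo-automorphisms [7].
- Particular patterns with several simultaneous singularities were computed in [8, 9, 10]. In the autonomous case, the condition $x_{m,n}x_{m,n+1}=z$ propagates along a whole strip, called a *taishi* [9, 10].

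The general theorems above concern codimension one, and the coprimeness theorems concern individual iterates. We remove both restrictions.

### New results

Call $(i,j)$ a *resonance* if $0\le i<j\le h$, $q_i=q_j$, and $q_n\ne q_i$ for $i<n<j$. For a resonance, define a polynomial $W_{ij}(t_0,\dots,t_{h-1})=\psi_j$ by

$$\psi_i=1,\qquad \psi_{i+1}=t_i,\qquad \psi_{n+1}=t_n\psi_n+(q_i-q_n)\psi_{n-1}\quad(i<n<j).$$

The *strip polynomial* is $H_{ij}=W_{ij}(s_0)\in\Lambda$.

**Theorem A (all functions of the iterates).** *Let $N\ge2$ and $0\le m\le M-N$.*

1. *The primes that occur in both $F_{\le m}$ and $F_{\ge m+N}$ are exactly the strip polynomials.*
2. *The prime $H_{ij}$ occurs in the field generated by rows $n_1,\dots,n_2$ only if $n_1\le i$ and $j\le n_2$.*

If the $q_n$ are distinct, every nonzero $f\in F_{\le m}$ is therefore coprime to every nonzero $g\in F_{\ge m+2}$. In the autonomous case, the only possible common factors are the taishi binomials $x_{0,n}x_{0,n+1}-z$. In general there are also wider strips. For example, $q_0=q_2\ne q_1$ gives $H_{02}=s_{0,0}s_{0,1}+q_0-q_1$.

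By part 2, no strip polynomial occurs in a single iterate. Theorem A and its transpose thus contain the theorem of [2], together with the excluded value $\delta=-1/2$.

For the main theorem, let $K$ be algebraically closed. Let $\mathbb T^\circ$ be the open subset of the torus $\operatorname{Spec}\Lambda$ on which no strip polynomial vanishes. Write $\operatorname{codim}_\xi V$ for the least codimension of a component of $V$ through $\xi$.

**Theorem B (all codimensions).** *Let $N\ge1$ and $0\le m\le M-N$. Let $V_-\subset\mathbb T^\circ$ be the common zero set of any family of primes occurring in $F_{\le m}$. Let $V_+\subset\mathbb T^\circ$ be the common zero set of any family of primes occurring in $F_{\ge m+N}$. Let $\xi\in V_-\cap V_+$, and put $a=\operatorname{codim}_\xi V_-$ and $b=\operatorname{codim}_\xi V_+$. Then*

$$\operatorname{codim}_\xi(V_-\cap V_+)\ \ge\ \min\Big\{a+b,\ \frac{a+b+N-1}{2}\Big\}.$$

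*In particular,*

$$N\ge a+b\quad\Longrightarrow\quad\operatorname{codim}_\xi(V_-\cap V_+)=a+b.$$

*The threshold is optimal. For all $a,b\ge1$, the autonomous equation has an example with $N=a+b-1$ in which the intersection has smaller codimension.*

The case $a=b=1$ is coprimeness at distance 2. The bound does not depend on the size of the rectangle or on the degrees of the conditions. The iterates may have zeros, poles or indeterminacies at $\xi$, so collisions of singularities are included. By Theorem A, none of the strip hypersurfaces can be left in.

**Corollary C.** *Let $m_1<\dots<m_k$ satisfy $m_i-m_{i-1}\ge i$ for $2\le i\le k$. Let $P_i$ be a prime occurring in a rational function of column $m_i$, for example a factor of an iterate. Then $\{P_1=\dots=P_k=0\}\subset\mathbb T^\circ$ is empty or has pure codimension $k$. The $P_i$ form a regular sequence at each of its points.*

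A *staircase* is a path from the upper left to the lower right corner of the rectangle, made of unit steps to the right and down.

**Theorem D (all staircases).** *Theorem A holds for the Laurent ring of initial data on any staircase. Each $H_{ij}$ is replaced by the prime of that ring which defines the same valuation.*

To my knowledge, Theorems A, B and D are new already for the autonomous equation over $\mathbb C$. Periodic reductions are not treated here, and Theorem B is proved only for quadrant initial data.

### Method

We encode a column as a point of a projective line over a finite-dimensional algebra. On that space, each step of the equation is an automorphism depending on one parameter. No nonempty proper subvariety is invariant under these steps, and a dimension count then gives Theorem B.

The matrices we use are standard Lax matrices of KdV type (cf. [13]), and the encoding is a form of Thiele's continued-fraction interpolation [14]. Section 7 also uses the classical confinement calculation of [12], which we reproduce. No earlier coprimeness theorem is used.

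## 2. Columns and strips

We shall use two elementary facts.

**(V)** Let $\nu$ be a valuation that is trivial on $K$. If some units of $\nu$ have algebraically independent residues over $K$, then $\nu$ is trivial on the field they generate. Indeed, every nonzero polynomial in them has nonzero residue.

**(M)** Suppose column $m$ has nonzero entries in a field $L\supset K$, and $x_{m+1,0}=t$ is transcendental over $L$. Then each entry of column $m+1$ is an invertible Möbius function of $t$ over $L$. This follows from $x_{m+1,n+1}=s_{m,n}+z_{m+1,n}/x_{m+1,n}$.

By (M), all iterates are well-defined nonzero rational functions.

Let $\lambda$ be an indeterminate, and put

$$U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad D_n=\begin{pmatrix}0&\lambda-q_n\\1&0\end{pmatrix},\qquad J_m=\begin{pmatrix}0&\lambda-p_m\\1&0\end{pmatrix}.$$

Define

$$G_{m,n}=U(x_{m,n})D_nU(x^*_{m,n})=\begin{pmatrix}x_{m,n}&\lambda-p_m\\1&x^*_{m,n}\end{pmatrix},\qquad T_m=G_{m,0}G_{m,1}\cdots G_{m,h}.$$

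Then $\det T_m=\pm\Pi$, where $\Pi=\prod_{n=0}^h(\lambda-q_n)$. Conjugation by $J_m$ exchanges $x_{m,n}$ and $x^*_{m,n}$ in $G_{m,n}$. Hence

$$J_mT_mJ_m^{-1}=U(x^*_{m,0})\,D_0U(s_{m,0})D_1\cdots U(s_{m,h-1})D_h\,U(x_{m,h}). \tag{3}$$

By (2), the product $T_{m+1}$ has the same inner factors. With $r_{m+1}=x_{m+1,0}-x^*_{m,0}$, we obtain

$$T_{m+1}=U(r_{m+1})\,J_mT_mJ_m^{-1}\,U(x^*_{m+1,h}-x_{m,h}). \tag{4}$$

Call a column *admissible* if its entries are nonzero and $T_m(q_n)$ is not the zero matrix for any $0\le n\le h$.

**Lemma 1.** *A column $m$ with nonzero entries is admissible if and only if $W_{ij}(s_m)\ne0$ for every resonance. Moreover, for $m\ge1$,*

$$x_{m,j}W_{ij}(s_m)=x_{m,i}W_{ij}(s_{m-1}). \tag{5}$$

*Proof.* Set $\lambda=\zeta$, a root of $\Pi$. Then $J_m$ is invertible, and so is $D_n$ when $q_n\ne\zeta$. When $q_n=\zeta$, we have $D_n=e_2e_1^{\mathsf T}$.

For a resonance with $q_i=\zeta$, multiplying out from the left reproduces the recursion for $\psi_n$ and gives

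$$e_1^{\mathsf T}U(t_i)D_{i+1}U(t_{i+1})\cdots D_{j-1}U(t_{j-1})e_2=W_{ij}(t).$$

Thus, up to invertible matrices on both sides, (3) equals $e_2e_1^{\mathsf T}$ times the product of the $W_{ij}(s_m)$ with $q_i=\zeta$. This proves the first claim.

For $B=G_{m,i}\cdots G_{m,j}$ at $\lambda=q_i$, the same formula gives

$$B=W_{ij}(s_{m-1})\binom{x_{m,i}}{1}(1,\ x^*_{m,j}),\qquad J_mBJ_m^{-1}=W_{ij}(s_m)\binom{x^*_{m,i}}{1}(1,\ x_{m,j}).$$

Computing the lower left entry of $J_mB$ from each expression gives (5). ∎

**Lemma 2.** *Each $H_{ij}$ is a prime. It occurs in no iterate, but it occurs in the field generated by any one column. Part 2 of Theorem A holds.*

*Proof.* By induction, consecutive $\psi_n$ are coprime. So $W_{ij}$ is primitive of degree one in $t_{j-1}$, and hence irreducible.

Since $x_{0,n}=s_{0,n}+z_{0,n+1}/x_{0,n+1}$, the Laurent ring of column 0 is a localization of the polynomial ring $K[s_0,x_{0,h}]$. Thus $H_{ij}$ is a prime or a unit. Its homogeneous parts of highest and lowest degree are

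$$x_{0,i}\cdots x_{0,j-1}\qquad\text{and}\qquad \frac{c}{x_{0,i+1}\cdots x_{0,j}},\quad c\ne0.$$

So it is not a unit, and every nonzero multiple of it involves both $x_{0,i}$ and $x_{0,j}$.

The residue field at $H_{ij}$ is $L(x_{1,0},\dots,x_{M,0})$, where $L$ is generated by the residues of column 0. Apply (M) in this field, one column at a time. All iterates are then units at $H_{ij}$, and for $m\ge1$ the residue of $x_{m,n}$ is transcendental over the residues of all earlier columns. By (5), $H_{ij}$ occurs in $W_{ij}(s_m)$ for every $m$.

The field of rows $n_1,\dots,n_2$ is generated by the $x_{0,n}$ with $n_1\le n\le n_2$ and the $x_{m,n_1}$ with $m\ge1$. If these rows omit $i$ or $j$, the two preceding paragraphs show that the generators have algebraically independent residues. Now apply (V). ∎

## 3. A phase space on which the evolution is regular

In Sections 3–5, $K$ is algebraically closed. Put $R=K[\lambda]/(\Pi)$ and $d=\dim_KR=h+1$.

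Let $Y=\mathbb P^1(R)$ be the set of submodules of $R^2$ generated by a unimodular vector. It is a smooth irreducible $K$-variety of dimension $d$. Indeed, it is the product, over the local factors $R_\zeta$ of $R$, of the jet spaces $\mathbb P^1(R_\zeta)$, each covered by two overlapping affine spaces. We identify $R$ with a dense open subset of $Y$ by $u\mapsto R\,(u,1)^{\mathsf T}$.

The group $GL_2(R)$ acts algebraically on $Y$. It contains $J_m$, because $p_m\ne q_n$ for all $n$. In the chart $R$,

$$U(t)u=u+t,\qquad J_mu=(\lambda-p_m)/u.$$

The scalar matrix $J_m^2$ acts trivially.

Let $C_m$ be the variety of admissible columns with index $m$. For such a column, over each local factor of $R$, the matrix $T_m$ has determinant zero and at least one unit entry. Its image is therefore a point of $Y$. This defines a morphism $\varphi_m:C_m\to Y$.

**Lemma 3.** *The morphism $\varphi_m$ is injective and birational.*

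*Proof.* Let $y=(y_0,\dots,y_h)$ be an admissible column over a field $L\supset K$, and drop the index $m$. Since $T\operatorname{adj}T=\pm\Pi I$, the preimage of $\varphi(y)$ in $L[\lambda]^2$ is $\mathcal L=T\,L[\lambda]^2$.

The matrix $G_0(q_0)$ has rank one, with image spanned by $(y_0,1)^{\mathsf T}$. Since $T(q_0)\ne0$, the values of the elements of $\mathcal L$ at $q_0$ form exactly this line. Hence $\mathcal L$ determines $y_0$, and then also

$$G_0^{-1}\mathcal L=G_1\cdots G_h\,L[\lambda]^2.$$

The shorter product is nonzero at $q_1$, because $T$ is. Repeating the argument recovers all the $y_n$, which proves injectivity.

Suppose $\varphi(y)$ is defined over a subfield $L_0\supset K$. Then $\mathcal L$ is generated by vectors in $L_0[\lambda]^2$, and the same procedure shows that every $y_n$ lies in $L_0$. Taking $y$ generic proves birationality. ∎

Let $X=Y\times\mathbb A^M$, with coordinates $(\ell_0,r_1,\dots,r_M)$. Define morphisms $\ell_j:X\to Y$ by

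$$\ell_j=U(r_j)J_{j-1}\ell_{j-1}. \tag{6}$$

For each $j$, the map $(\ell_j,r_1,\dots,r_M)$ is an isomorphism $X\to Y\times\mathbb A^M$.

By Lemma 1, there is a morphism $\mathbb T^\circ\to X$ given by $\ell_0=\varphi_0(\text{column }0)$ and $r_j=x_{j,0}-x^*_{j-1,0}$. It is injective and birational, by Lemma 3 and the formula $x_{j,0}=r_j+x^*_{j-1,0}$. By Zariski's Main Theorem, an injective birational morphism to a smooth variety is an open immersion. We therefore regard $\mathbb T^\circ$ as an open subset of $X$.

By (4), every generic column is admissible, and $\ell_j=\varphi_j(\text{column }j)$ as rational maps. Lemma 3 now gives

$$F_{\le j}\subset K(\ell_0,r_1,\dots,r_j),\qquad F_{\ge j}\subset K(\ell_j,r_{j+1},\dots,r_M). \tag{7}$$

## 4. There are no invariant subvarieties

Call a subset of $Y$ *$U$-invariant* if it is preserved by $U(t)$ for all $t\in K$.

**Proposition 4.** *Let $S\subset Y$ be nonempty and closed. If $S$ and $J_mS$ are both $U$-invariant for some $m$, then $S=Y$.*

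*Proof.* Write $J=J_m$, $p=p_m$ and $\mu=\lambda-p$. The closed set $S'=S\cup JS$ is invariant under $J$ and all $U(t)$. As $Y$ is irreducible, it suffices to prove $S'=Y$.

Take a point of $S'$. After applying a suitable $U(t)$, its value in $\mathbb P^1(K)$ at each root of $\Pi$ is different from 0. Applying $J$ then gives a point $u\in S'\cap R$. For $t=(t_1,\dots,t_d)$, define

$$g_1(t;u)=t_1+u,\qquad g_{j+1}(t;u)=t_{j+1}+\mu/g_j(t;u).$$

For $t$ in a dense open subset of $K^d$, these are units of $R$ and belong to $S'$. It remains to show that $t\mapsto g_d(t;u)$ has dense image in $R$.

*The case $u=0$.* Here $g_j=A_j/A_{j-1}$, where

$$A_0=1,\qquad A_1=t_1,\qquad A_{j+1}=t_{j+1}A_j+\mu A_{j-1}.$$

We have $\deg_\lambda A_j\le\lfloor j/2\rfloor$, and $A_j$ contains the monomial $t_1\cdots t_j$ with coefficient 1. Restrict to the dense open set of $t$ for which no $A_j$ vanishes at $p$ or at a root of $\Pi$.

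Suppose $t$ and $t'$ in this set give the same element of $R$. Then $\Pi$ divides $A_dA'_{d-1}-A'_dA_{d-1}$. This polynomial has degree at most $d-1$, so it is zero. The two continued fractions therefore agree in $K(\lambda)$.

Evaluation at $\lambda=p$ gives $t_d=t'_d$. It follows that $g_{d-1}=g'_{d-1}$ in $K(\lambda)$, and repeating the argument gives $t=t'$. The map is thus injective on a dense open set. Since $\dim R=d$, its image is dense.

*General $u$.* For $\theta\ne0$, induction on $j$ gives

$$g_j(\theta^{-1}t_1,\ \theta t_2,\ \theta^{-1}t_3,\dots;\,u)=\theta^{(-1)^j}g_j(t;\theta u).$$

Suppose a nonzero polynomial function $Q$ on the vector space $R$ vanishes identically on $g_d(t;u)$. Let $Q_e$ be its homogeneous parts, and put $\sigma=(-1)^d$. Then

$$\sum_e\theta^{\sigma e}Q_e\big(g_d(t;\theta u)\big)=0.$$

For general $t$, the function $g_d(t;\theta u)$ is regular at $\theta=0$. Choose $e$ with $Q_e\ne0$ and $\sigma e$ minimal. Divide by $\theta^{\sigma e}$ and set $\theta=0$. We find that $Q_e$ vanishes identically on $g_d(t;0)$, contradicting the first case. ∎

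## 5. The codimension estimate

Fix $0\le m<m'=m+N\le M$, and consider

$$\pi_-=(\ell_0,r_1,\dots,r_m):X\to Y\times\mathbb A^m,$$

$$\pi_+=(\ell_{m'},r_{m'+1},\dots,r_M):X\to Y\times\mathbb A^{M-m'}.$$

By Section 3, each map identifies $X$ with the product of its target and an affine space.

**Proposition 5.** *Let $Z\subset X$ be closed and irreducible. Let $a$ and $b$ be the codimensions of the closures of $\pi_-(Z)$ and $\pi_+(Z)$. Then*

$$\operatorname{codim}Z\ge\min\{a+b,\ (a+b+N-1)/2\}.$$

*Proof.* Let $Z_j\subset Y$ be the closure of $\ell_j(Z)$. For $m<j\le m'$, put

$$\Sigma_j=\overline{\bigcup_tU(t)Z_j}=\overline{\bigcup_tU(t)J_{j-1}Z_{j-1}},\qquad \gamma_j=\operatorname{codim}_Y\Sigma_j.$$

The two descriptions agree by (6). Each $\Sigma_j$ is irreducible and $U$-invariant, and

$$\dim Z_{j-1}\le\dim\Sigma_j,\qquad \dim Z_j\le\dim\Sigma_j\le\dim Z_j+1.$$

We also have $\operatorname{codim}_YZ_m\le a$, because $(\ell_m,r_1,\dots,r_m)$ are coordinates on the target of $\pi_-$. Likewise $\operatorname{codim}_YZ_{m'}\le b$. Therefore

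$$\gamma_{m+1}\le a,\qquad \gamma_{m'}\le b,\qquad \gamma_{j+1}\le\gamma_j+1. \tag{8}$$

*Step 1: free indices lower $\gamma$.* Let $E_j\subset K(Z)$ be generated by the restrictions of $\ell_0,r_1,\dots,r_j$. Call an index $j$ with $m<j<m'$ *free* if $r_j$ is transcendental over $E_{j-1}$, and *bound* otherwise. Let $c$ be the number of bound indices, so that $N-1-c$ are free.

If $j$ is free, then $(\ell_{j-1},r_j)$ maps $Z$ dominantly to $Z_{j-1}\times\mathbb A^1$. Hence $Z_j=\Sigma_j$, and so $J_j\Sigma_j\subset\Sigma_{j+1}$. If these last two varieties have equal dimension, they coincide, and Proposition 4 gives $\Sigma_j=Y$. Thus

$$\gamma_{j+1}\le\max\{\gamma_j-1,\,0\}\qquad\text{if $j$ is free}. \tag{9}$$

*Step 2: counting dimensions.* By definition,

$$\operatorname{trdeg}_KE_{m'-1}=(d+m-a)+(N-1-c).$$

Adjoin a new indeterminate $t$ to $K(Z)$, and set

$$w=U(t)J_{m'-1}\ell_{m'-1},\qquad \rho=r_{m'}-t,\qquad r_>=(r_{m'+1},\dots,r_M).$$

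Then $w$ is a generic point of $\Sigma_{m'}$. So $K(w)\subset E_{m'-1}(t)$ has transcendence degree $d-\gamma_{m'}$.

Since $\ell_{m'}=U(\rho)w$, we have $K(w,\rho,r_>)=K(\ell_{m'},\rho,r_>)$. This field has transcendence degree at most $(d+M-m'-b)+1$. Also, $K(Z)(t)$ is generated over $E_{m'-1}(t)$ by $\rho$ and $r_>$. It follows that

$$\operatorname{trdeg}_{E_{m'-1}}K(Z)\le\operatorname{trdeg}_{K(w)}K(w,\rho,r_>)\le M-m'+1-b+\gamma_{m'}.$$

Adding the two counts and using $\dim X=d+M$, we obtain

$$\operatorname{codim}Z\ge a+b+c-\gamma_{m'}. \tag{10}$$

*Step 3: conclusion.* Suppose some $\gamma_j$ is zero. By (8) and (9), $\gamma$ increases only at bound indices, and by at most one each time. So $\gamma_{m'}\le c$, and (10) gives $\operatorname{codim}Z\ge a+b$.

Otherwise every free index lowers $\gamma$, and

$$\gamma_{m'}\le\gamma_{m+1}+c-(N-1-c).$$

Together with (8), this gives

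$$2(c-\gamma_{m'})\ge N-1-\gamma_{m+1}-\gamma_{m'}\ge N-1-a-b.$$

Now (10) gives $\operatorname{codim}Z\ge(a+b+N-1)/2$. ∎

## 6. Proofs of Theorems A and B and Corollary C

### The inequality in Theorem B

Let $P$ be one of the primes defining $V_\pm$. Its zero set meets $\mathbb T^\circ$, since it contains $\xi$. By (7), the closure of this zero set in $X$ is a component of the divisor of a function pulled back by $\pi_\pm$. As $\pi_\pm$ is a product projection with affine-space fibre, this component is the preimage of a prime divisor. Hence

$$V_\pm=\mathbb T^\circ\cap\pi_\pm^{-1}(B_\pm)$$

for closed subsets $B_\pm$ of the targets.

Let $Z$ be the closure in $X$ of a component of $V_-\cap V_+$ through $\xi$. The set $\pi_-^{-1}(\overline{\pi_-(Z)})$ is irreducible, contains $\xi$, and lies in $\pi_-^{-1}(B_-)$. So $\overline{\pi_-(Z)}$ has codimension at least $a$. In the same way, $\overline{\pi_+(Z)}$ has codimension at least $b$. The bound in Proposition 5 increases with both codimensions, so the inequality follows.

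If $N\ge a+b$, the lower bound is at least $a+b-\frac12$, so the codimension is at least $a+b$. The reverse inequality holds for any intersection in a smooth variety. ∎

### Optimality in Theorem B

Take the autonomous equation. Assume first that $a\ge b\ge1$, and set $h=a$, $m=0$ and $M=N=a+b-1$.

Choose an admissible column 0, and define $x_{j+1,n}=x^*_{j,n}$ for all $j,n$. Since $z$ is constant, this is a nowhere-zero solution of (2). Let $\xi\in\mathbb T^\circ$ be its initial data. All iterates are regular and nonzero near $\xi$.

For each $j$, the vector $s_j$ and the bottom row form a system of coordinates on a Zariski neighbourhood of $\xi$. Indeed, (2) recovers all iterates from them, dividing only by functions that do not vanish at $\xi$.

Let $s^\circ=s_0(\xi)$. Near $\xi$, consider the set $B$ defined by the $a+b-1$ scalar equations

$$s_0=s^\circ,\qquad x_{2j,0}=x^*_{2j-1,0}\quad(1\le j\le b-1).$$

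It contains $\xi$. A column is determined by its bottom entry and the preceding column. On $B$ we therefore have $x_{2j,n}=x^*_{2j-1,n}$ for all $n$ and $1\le j\le b-1$. By (2), this gives $s_{2j}=s_{2j-2}$, and hence $s_{2b-2}=s^\circ$.

Consequently, on $B$ the vector $s_{N-1}$ is a rational function, regular at $\xi$, of the $a-b$ variables $x_{2b-1,0},\dots,x_{N-1,0}$. Its values lie in an irreducible closed set $\Theta\subset\mathbb A^a$ of dimension at most $a-b$. Enlarge $\Theta$, if necessary, to be irreducible of dimension exactly $a-b$.

Near $\xi$, put

$$V_-=\{s_0=s^\circ\},\qquad V_+=\{s_{N-1}\in\Theta\}.$$

These sets have codimensions $a$ and $b$. They are cut out by irreducible polynomials in $s_0$ and $s_{N-1}$, whose entries lie in $F_{\le0}$ and $F_{\ge N}$ respectively. Each such polynomial is prime in the local ring at $\xi$, so it agrees there, up to a unit, with a prime of $\Lambda$ that occurs in it. Thus near $\xi$ the sets $V_\pm$ have the form required in Theorem B.

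Their intersection contains $B$, so its codimension at $\xi$ is at most $a+b-1$. For $a<b$, take $h=b$ and run the same construction from right to left. ∎

### Proof of Theorem A

Now $K$ is arbitrary. By Lemma 2, it remains only to show that a prime $P$ occurring in both fields is a strip polynomial.

Coprime polynomials remain coprime over $\overline K$. Hence any irreducible factor $P'$ of $P$ over $\overline K$ occurs in both extended fields. If its zero set met $\mathbb T^\circ$, Theorem B with $V_-=V_+=\{P'=0\}$ would say that a hypersurface has codimension 2.

So $P'$ is one of the $H_{ij}$, which are prime over $\overline K$ by Lemma 2. Then $P$ and $H_{ij}$ are not coprime over $K$, and $P=H_{ij}$. ∎

### Proof of Corollary C

Use induction on $i$. Apply Theorem B to $V_-=\{P_1=\dots=P_{i-1}=0\}$ and $V_+=\{P_i=0\}$, with $a=i-1$, $b=1$ and $N=m_i-m_{i-1}\ge i$. The intersection has codimension $i$ at each of its points. Finally, $k$ elements of a regular local ring that generate a proper ideal of height $k$ form a regular sequence. ∎

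## 7. Arbitrary staircases: proof of Theorem D

A *flip* replaces a corner $v$ of a staircase by the opposite vertex $v'$ of the same unit cell. Any two staircases are connected by flips. By (1), $x_{v'}-x_v$ is a linear combination of the reciprocals of the variables at the two neighbours of $v$. In particular, the variables on every staircase freely generate the same field.

Call a valuation $\nu$ *visible* on a staircase $\Delta$ if $\nu=\operatorname{ord}_\Phi$ for an irreducible polynomial $\Phi\in K[x_v:v\in\Delta]$. We allow $\Phi$ to be a variable. This must be the case if some variable on $\Delta$ is not a unit of $\nu$.

The polynomial rings before and after a flip coincide once the two neighbouring variables are inverted. This proves:

**(F)** A flip preserves visibility if the two neighbouring variables are units of $\nu$.

If all iterates are units of $\nu$, then $\nu$ is therefore visible on every staircase or on none. By Lemma 2, this applies to each $\operatorname{ord}_{H_{ij}}$. Theorem A now gives Theorem D for all primes that occur in no iterate.

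Let $\nu$ be the valuation of a prime of the given staircase that does occur in an iterate. We must show that, for every $m$, it is trivial on $F_{\le m}$ or on $F_{\ge m+2}$.

*Step 1: reduction to a zero at a corner.* Flip towards a staircase containing that iterate, and stop when a non-unit first appears. By (F), $\nu=\operatorname{ord}_{x_u}$ for a corner $u$ of the current staircase.

Enlarge the rectangle by two on all sides, extending this staircase with new independent variables, and extend $\nu$ as $\operatorname{ord}_{x_u}$. After a translation and possibly a half-turn, $u=(0,0)$ and its neighbours are $(-1,0)$ and $(0,-1)$.

Staircases through these three vertices are connected by flips at other vertices. By (F), $\nu=\operatorname{ord}_{x_{0,0}}$ on all of them.

*Step 2: crossing the singularity.* Choose such a staircase $\Delta^-$ containing

$$(-1,2),\ (-1,1),\ (-1,0),\ (0,0),\ (0,-1),\ (1,-1),\ (2,-1).$$

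Let $\Delta^+$ be obtained by replacing this segment with

$$(-1,2),\ (0,2),\ (1,2),\ (1,1),\ (2,1),\ (2,0),\ (2,-1).$$

Put $\varepsilon=x_{0,0}$, $z=z_{0,0}$, and

$$\alpha=x_{0,-1}+\frac{z_{1,-1}}{x_{1,-1}},\qquad \beta=x_{-1,0}-\frac{z_{-1,1}}{x_{-1,1}},\qquad \kappa=\frac{z_{1,0}\alpha-z_{0,1}\beta}{z_{1,1}}.$$

Using (1) and $z+z_{1,1}=z_{1,0}+z_{0,1}$, we find

$$x_{1,0}=\alpha-\frac z\varepsilon,\qquad x_{0,1}=\beta+\frac z\varepsilon,\qquad x_{1,1}=-\frac{z_{1,1}}z\,\varepsilon\Big(1+\frac\kappa z\,\varepsilon+O(\varepsilon^2)\Big),$$

$$x_{2,0}=x_{1,-1}+\frac{z_{2,-1}}{x_{2,-1}}+O(\varepsilon),\qquad x_{0,2}=x_{-1,1}-\frac{z_{-1,2}}{x_{-1,2}}+O(\varepsilon),$$

$$x_{2,1}=\alpha-\kappa+\frac{z_{2,0}}{x_{2,0}}+O(\varepsilon),\qquad x_{1,2}=\beta+\kappa-\frac{z_{0,2}}{x_{0,2}}+O(\varepsilon).$$

The linear map $(\alpha,\beta)\mapsto(\alpha-\kappa,\beta+\kappa)$ has determinant $-z/z_{1,1}\ne0$.

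Work over the field generated by the variables common to $\Delta^-$ and $\Delta^+$. The residues of $x_{2,0}$ and $x_{0,2}$ rationally determine $x_{1,-1}$ and $x_{-1,1}$. The residues of $x_{2,1}$ and $x_{1,2}$ then determine $\alpha$ and $\beta$, and hence $x_{0,-1}$ and $x_{-1,0}$.

It follows that the variables on $\Delta^+$ other than $x_{1,1}$ have algebraically independent residues. Since $\nu(x_{1,1})=1$, we conclude that $\nu=\operatorname{ord}_{x_{1,1}}$ on $\Delta^+$. By (F), the same holds on every staircase through $(1,2),(1,1),(2,1)$.

*Step 3: the two sides.* Choose a staircase that descends column 1 from the top to $(1,1)$ and then steps to $(2,1)$. Let $\Delta'$ be its part from $(2,1)$ onwards.

The field $F_{\ge2}$ is generated by the variables on $\Delta'$ and the $x_{2,n}$ with $n\ge2$. For these,

$$x_{2,n}=x_{1,n-1}+\frac{z_{2,n-1}}{x_{2,n-1}}-\frac{z_{1,n}}{x_{1,n}}.$$

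Let $L_n$ be generated over $K$ by the residues of the variables on $\Delta'$ and of the $x_{1,k}$ with $2\le k\le n$. By induction, $x_{2,n}$ is a unit whose residue lies in $L_n$ and is transcendental over $L_{n-1}$. By (V), $\nu$ is trivial on $F_{\ge2}$.

The half-turn $(m,n)\mapsto(1-m,1-n)$ exchanges the descriptions of $\nu$ in Steps 1 and 2. So $\nu$ is also trivial on $F_{\le-1}$. For every $m$, either $m\le-1$ or $m+2\ge2$. Hence $\nu$ is trivial on $F_{\le m}$ or on $F_{\ge m+2}$, as required. ∎
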